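\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\tH}{\tilde{\cal H}}
\begin{document}
\title{Commensurate phases of soft clock models:\\
stability without an expansion in the spin anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Seno and Yeomans found, at leading order in $1/D$, that every commensurate
phase of the chiral XY chain with $p$-fold anisotropy $D$ is a ground state
when $p\ge3$. We prove that this is true for every $D>0$. Each phase of period
$q$ occupies an interval of the chirality of length at least $\exp(-C^q)$. If
$D$ exceeds twice the exchange constant, the bound improves to $C^{-q}$ and
also covers $p=2$. For the XY chain with competing first- and second-neighbour
interactions and $p\ge3$, we prove that all commensurate helices with turn
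angle in a closed subinterval of $(0,\pi/2)$ are stable below a threshold in
$D$ which is independent of the period. For turn angles above $\pi/4$ and large
$p$ they are stable for every $D>0$. The main step is an algebraic estimate
showing that a periodic state cannot slide freely through the anisotropy
potential.
\end{abstract}

\section{Introduction}

The pitch of a helical magnet can lock to the crystal lattice. In the rare
earths the exchange interactions select a turn angle, while the basal-plane
anisotropy pulls the spins towards a few easy axes \cite{JM}. It is natural to
ask which of the infinitely many commensurate helices occur as ground states.

Banerjea and Taylor \cite{BT} studied this question numerically for the chiral
XY chain with twofold anisotropy. Chou and Griffiths \cite{CG} showed that
infinitely many phases occur for $p\ge3$. Long-period phases were also found
numerically in the XY chain with competing interactions and $p=6$ \cite{SYHK}.
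Seno and Yeomans \cite{SY} treated both models by an expansion in $1/D$, using
the branching construction of Fisher and Selke \cite{FS}. They concluded that
the chiral chain has all possible phases at large $D$, and obtained their
leading-order widths. For competing interactions they found sequences which
depend on $p$, and they warned that higher orders might remove the long periods
at any finite $D$.

Their test cannot be applied directly at finite $D$. It asks whether the phase
formed from two neighbouring phases has a lower energy than their mixture. The
chiral chain passes this test even at $D=0$, where every phase has zero width.
What is needed is a positive energy cost for discommensurations.

For convex chains, Mather \cite{M90} and Bangert \cite{Ba} showed that this
cost is positive unless the periodic ground states form a continuous, sliding
family; see Senn \cite{Senn} for lattice models. Sliding is absent for generic
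potentials. At strong pinning it is excluded by a second-derivative test
\cite{M84}, and in the uniformly hyperbolic regime Shi and Xue \cite{SX} have
proved that the devil's staircase is complete. For a specified potential at
weak or moderate pinning, the closest results are those of Arnaud, Massetti and
Sorrentino \cite{AMS} and of Fierobe and Sorrentino \cite{FiS}. They show that,
in an analytic one-parameter family, a given periodic state slides either for
all parameter values or only for isolated ones. As there are infinitely many
periods, this still allows a dense set of exceptional couplings. It also gives
no estimate of the widths.

Here we show that the chiral XY chain with $p\ge3$ has no exceptional
couplings. For every $D>0$ all commensurate phases are stable, and the width of
a phase of period $q$ is at least $\exp(-C^q)$. The reason is algebraic. In the
variables $e^{i\theta_j}$ the anisotropy has degree $p$, whereas the exchange
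has degree two. However small $D$ may be, the anisotropy therefore supplies the
leading terms of the equilibrium equations.

Section \ref{s2} treats the chiral model. After the definitions in \ref{s21},
we recall the ordering of convex chains in \ref{s22} and introduce the energy
differences in \ref{s23}. In \ref{s24} we show that cheap discommensurations
imply an almost sliding state, and in \ref{s25} we exclude such a state. The
widths follow in \ref{s26} (Theorem \ref{t1}). Section \ref{s3} extends the
argument to competing interactions (Theorem \ref{t2}), and Section \ref{s4}
discusses the results.

\section{The chiral XY model}\label{s2}

\subsection{Definitions and notation}\label{s21}

With $u_i=\theta_i-\theta_{i-1}$, the Hamiltonian is
\begin{equation}\label{H1}
{\cal H}=\sum_i\{-J\cos(u_i-\Delta)+V(\theta_i)\},\qquad
V(\theta)=D(1-\cos p\theta)/p^2 ,
\end{equation}
where $J,D>0$. We put $a=2\pi/p$. By symmetry it is enough to consider
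$0\le\Delta\le a$.

A real sequence has \emph{type} $(M,N)$ if $\theta_{i+N}=\theta_i+Ma$ for all
$i$. Its \emph{winding} is $M/N$ and its mean turn angle is $aM/N$. The phase
$[\ell_1\dots\ell_m]$ of Ref.~\cite{SY} has $m$ walls in
$q=\ell_1+\dots+\ell_m$ sites, and so has winding $m/q$. Branching combines
$m/q$ and $m'/q'$ into $(m+m')/(q+q')$. The phases generated in this way
correspond to the fractions between $0$ and $1$.

Let ${\cal H}_N$ be the energy of the open chain $\theta_0,\dots,\theta_N$. Let
$\Theta_N=u_1+\dots+u_N$ be its total turn, with each $u_i$ taken in
$(\Delta-\pi,\Delta+\pi]$. We call the phase $\rho=m/q$ \emph{stable} if there
is a state of type $(m,q)$, with energy $e_0$ per spin, and constants
$\epsilon>0$ and $C_0$, such that
\begin{equation}\label{stable}
{\cal H}_N\ \ge\ Ne_0+\epsilon\,|\Theta_N-Na\rho|-C_0
\end{equation}
for every $N$ and every configuration. The periodic state is then a ground
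state, and any state with a different mean turn angle, periodic or not, has a
higher energy per spin.

Below, $C$ and $c$ denote positive constants which may change from line to
line. They may depend on $p$, $D$ and $J$, but not on $m$, $q$, $N$, $n$ or
$\Delta$. Fractions need not be in lowest terms, so we always take $q\ge2$.

\subsection{Ordering of the spins}\label{s22}

We compare (\ref{H1}) with a convex chain, in the spirit of
Refs.~\cite{CG,SG}. To cover Section \ref{s3} as well, consider
\begin{equation}\label{ord}
\tH=\sum_i\{h(\theta_{i-1},\theta_i)+W_2(\theta_i-\theta_{i-2})\},
\end{equation}
where $h$ and $W_2$ are $C^2$, $W_2$ is convex, and
\begin{equation}
h(\theta+a,\theta'+a)=h(\theta,\theta'),\qquad
\partial_\theta\partial_{\theta'}h\le-k<0 .
\end{equation}
We call (\ref{ord}) an \emph{ordered chain}. For the chiral model we take
$W_2=0$ and
\begin{equation}\label{hch}
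h(\theta,\theta')=W(\theta'-\theta-\Delta)+V(\theta').
\end{equation}
Here $W(\phi)=-J\cos\phi$ for $|\phi|\le\phi_1$, and $W$ is continued as a
$C^2$ function with constant second derivative $k=J\cos\phi_1$. For $p\ge3$ we
choose $\phi_1=5\pi/12$.

Let $E(M,N)$ be the least energy per period of a state of type $(M,N)$. It is
attained, since $h$ grows at least quadratically in $\theta'-\theta$. A state
which attains it is a \emph{minimiser}. Minimisers are equilibria, that is, all
the forces $F_i=\partial\tH/\partial\theta_i$ vanish.

Suppose that $y$ is an equilibrium and that $v=z-y\ge0$ on the sites
$i-2,\dots,i+2$. The mixed derivatives of $\tH$ are non-positive, and at most
$-k$ for neighbouring spins. Integrating them from $y$ to $z$ gives
\begin{equation}\label{harn}
k\,v_{i\pm1}\le B\,v_i+|F_i(z)|,
\end{equation}
where $B$ bounds the second derivatives between $y$ and $z$. The next lemma is
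classical \cite{ALD,Senn}.

\begin{lemma}\label{l1}
Let $x$ be a minimiser of type $(M,N)$. For all integers $i,j,l$ the number
$x_{i+j}-x_i-la$ has the same sign (positive, zero or negative) as $jM/N-l$. In
particular
\begin{equation}\label{birk}
|x_{i+j}-x_i-jaM/N|<a .
\end{equation}
Moreover $E(M,N)=N\beta(M/N)$ for a convex function $\beta$.
\end{lemma}

\begin{proof}
For any two states the signs of the mixed derivatives give, term by term,
\begin{equation}\label{sub}
\tH(\min(x,y))+\tH(\max(x,y))\le\tH(x)+\tH(y).
\end{equation}
Take $y_i=x_{i+j}-la$, which is also a minimiser. Then $\min(x,y)$ is a
minimiser, and hence an equilibrium. By (\ref{harn}), each of $x-\min(x,y)$ and
$y-\min(x,y)$ vanishes everywhere or nowhere. So $y-x$ has the same sign at all
sites, and its average is $a(jM/N-l)$.

It follows that a minimiser of type $(nM,nN)$ has type $(M,N)$, so that
$E(M,N)/N$ depends only on $M/N$. Long stretches of two minimisers can be
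joined at a bounded cost. Hence $E(M+M',N+N')\le E(M,N)+E(M',N')$, which is
convexity.
\end{proof}

By Lemma \ref{l1} the walls in a minimiser are spaced as evenly as possible, as
they are in the phases produced by branching.

We shall need only windings in a bounded range. By (\ref{birk}), all the states
used below then have uniformly bounded bonds $u_i$. We fix $B\ge2k$ which
bounds the first and second derivatives of $\tH$ within unit distance of such
states, and put $\Lambda=B/k$.

\subsection{The energy differences}\label{s23}

Fix $\rho=m/q$ and define
\begin{equation}
G_n^\pm=E(nm\pm3,nq)-nE(m,q)=nq\{\beta(\rho\pm3/nq)-\beta(\rho)\}.
\end{equation}
The shift by $3$ is chosen for convenience in \ref{s24}. By convexity $G_n^\pm$
decreases to $3\varepsilon^\pm$ as $n\to\infty$, where $\varepsilon^+$ and
$-\varepsilon^-$ are the right and left derivatives of $\beta$ at $\rho$. Thus
$\varepsilon^\pm$ measure the cost of the two kinds of discommensuration, and
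\begin{equation}
\kappa=\varepsilon^++\varepsilon^-\ge0 .
\end{equation}
If both $\varepsilon^\pm$ are positive, convexity gives
\begin{equation}\label{corner}
E(M,N)\ge N\beta(\rho)+\min(\varepsilon^+,\varepsilon^-)\,|M-N\rho| .
\end{equation}

Let $x$ be a minimiser of type $(nm+3,nq)$, and put
\begin{equation}
d_i=x_{i+q}-x_i-ma,\qquad d=\max_i d_i .
\end{equation}
By Lemma \ref{l1} the $d_i$ are positive. Their average is $3a/n$.

\begin{lemma}\label{l2}
$0\le G_n^\pm-3\varepsilon^\pm\le C/n$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $n\ge2$, and choose the origin so that $d_{-2}+d_{-1}+d_0+d_1\le12a/n$.
Continue $x_0,\dots,x_{q-1}$ to a state of type $(m,q)$. Continue
$x_q,\dots,x_{nq-1}$ to a state of type $((n-1)m+3,(n-1)q)$.

Only the terms which straddle the two cuts change. Let $\Psi(\sigma,\tau)$ be
the sum of the terms coupling $\sigma=(x_{-2},x_{-1})$ to $\tau=(x_0,x_1)$. Put
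$\sigma'=\sigma+(d_{-2},d_{-1})$ and $\tau'=\tau+(d_0,d_1)$. The energy changes
by the mixed difference
\[
\Psi(\sigma',\tau)+\Psi(\sigma,\tau')-\Psi(\sigma,\tau)-\Psi(\sigma',\tau')
\le C/n^2 .
\]
Hence $G^+_{n-1}\le G^+_n+C/n^2$, and summation gives the claim. The proof for
$G^-_n$ is the same, with all the $d_i$ negative.
\end{proof}

\subsection{Almost sliding states}\label{s24}

The following estimate is a quantitative form of the criterion of Mather and
Bangert. It shows that if $\kappa$ is small, then $x$ drifts through the
potential in very small steps.

\begin{lemma}\label{l3}
For $n\ge18$, \ $d\le C\Lambda^q\,(G_n^++G_n^-)^{1/2}$.
\end{lemma}

\begin{proof}
The origin is arbitrary, so it suffices to bound $d_0$. Let $y$ be a minimiser
of type $(nm-3,nq)$. The sequence $y_{lq}-lma$ decreases from $+\infty$ to
$-\infty$ as $l$ increases. After replacing $y_i$ by $y_{i+lq}-lma$ for a
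suitable $l$, we have $y_0\ge x_0>y_q-ma$. Then $w=x-y$ satisfies
\begin{equation}\label{wq}
w_0\le0,\qquad w_q>d_0,\qquad w_{i+nq}=w_i+6a .
\end{equation}
By (\ref{birk}),
\begin{equation}\label{osc}
|w_i-w_j|<2a+6a|i-j|/nq\le3a\qquad\mbox{if }|i-j|\le3q .
\end{equation}

Define $\Phi(w)=\max(w,0)$ for $|w|\le3a$, and extend it by
$\Phi(w+6a)=\Phi(w)+3a$. The states
\[
z=y+\Phi(w),\qquad z'=x-\Phi(w)
\]
both have type $(nm,nq)$. By (\ref{osc}), on any three consecutive sites there
is an integer $l$ with $|w-3la|\le3a$. On those sites $z$ and $z'$ are, in some
order and up to constant multiples of $a$, the maximum and the minimum of $x$
and $y+3la$. Applying (\ref{sub}) to each term gives, per period,
\[
\tH(z)+\tH(z')\le2nE(m,q)+G_n^++G_n^- .
\]
Neither energy on the left is below $nE(m,q)$. So $z$ lies within
$G_n^++G_n^-$ of the minimum for its type. Moving one spin in each period by
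$-F_i(z)/B$ lowers the energy by at least $F_i(z)^2/2B$. Therefore
\[
|F_i(z)|\le f:=\{2B(G_n^++G_n^-)\}^{1/2}\qquad\mbox{for all }i .
\]

By (\ref{wq}) and (\ref{osc}), $|w_i|<3a$ for $-2\le i\le q+2$. On these sites
$v=z-y=\max(w,0)$ is non-negative, with $v_0=0$ and $v_q>d_0$. Inequality
(\ref{harn}) gives $v_{i+1}\le\Lambda v_i+f/k$. Hence $d_0<\Lambda^qf/k$.
\end{proof}

\subsection{The equilibrium equations}\label{s25}

We return to the spin chain. In both of our models the force has the form
\begin{equation}\label{force}
{\cal F}_j=\frac Dp\sin p\theta_j+\sum_{l=\pm1,\pm2}
b_l\sin(\theta_j-\theta_{j+l}+\Delta_l),
\end{equation}
with real $b_l$ and $\Delta_l$. Put $K=\sum_l|b_l|$, so that $K=2J$ for
(\ref{H1}).

The next lemma shows that some direction of the spin $\theta_0$ is forbidden to
every approximate periodic equilibrium. The role of the leading terms is
familiar from Kouchnirenko's theorem \cite{Kou}, and Laurent polynomials have
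been used to count equilibria of the Kuramoto model \cite{CDM}. To obtain an
explicit bound we use the multiplication matrices of elimination theory
\cite{CLO}.

\begin{lemma}\label{l4}
Let $p\ge3$ and $D>0$. There is an angle $s$ such that every state of type
$(m,q)$ with $\theta_0=s$ satisfies
\begin{equation}\label{eta}
\max_j|{\cal F}_j|\ \ge\ \eta:=K\,(2+4pK/D)^{-\nu},\qquad\nu=(2p+1)^q .
\end{equation}
\end{lemma}

\begin{proof}
Put $\zeta_j=e^{i\theta_j}$ for $0\le j<q$. For a monomial
$\zeta^\alpha=\prod_j\zeta_j^{\alpha_j}$ with integer exponents, define the
degree to be $|\alpha|=\sum_j|\alpha_j|$. The equations ${\cal F}_j=f_j$ read
\begin{equation}\label{laur}
\zeta_j^p-\zeta_j^{-p}=P_j(\zeta,f),
\end{equation}
where $P_j$ is affine in $f_j$ and contains only monomials of degree at most
two. Allow the $f_j$ to be complex, with $|f_j|\le K$. The moduli of the
coefficients of $P_j$ then sum to at most $4pK/D$. Put $r=1+4pK/D$, and give
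Laurent polynomials the norm
$\|\sum c_\alpha\zeta^\alpha\|=\sum|c_\alpha|r^{|\alpha|}$.

Call a monomial \emph{reduced} if all $|\alpha_j|\le p$. There are $\nu$ of
these. In any other monomial take the first $j$ with $|\alpha_j|>p$, and use
(\ref{laur}) to make the replacement
\[
\zeta^\alpha\ \longrightarrow\ \zeta^\alpha\zeta_j^{\mp2p}
\ \pm\ \zeta^\alpha\zeta_j^{\mp p}P_j ,
\]
with the upper signs if $\alpha_j>p$ and the lower signs if $\alpha_j<-p$. The
first term has degree at most $|\alpha|-2$. The remaining terms have degree at
most $|\alpha|-p+2$, which is at most $|\alpha|-1$ because $p\ge3$. The
replacement therefore lowers the degree. It does not increase the norm, since
the new norm is at most $r^{|\alpha|-1}(1+4pK/D)=r^{|\alpha|}$. After finitely
many steps only reduced monomials remain.

Multiplication by $\zeta_0$, followed by this reduction, defines a
$\nu\times\nu$ matrix $T(f)$ on the span of the reduced monomials. Its entries
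are polynomials in $f$, and its norm is at most $r$. Hence
\[
R(\xi,f)=\det(\xi-T(f))
\]
satisfies $|R|\le(1+r)^\nu$ for $|\xi|=1$. If $\zeta$ solves (\ref{laur}), the
values of the reduced monomials at $\zeta$ form a left eigenvector of $T(f)$
with eigenvalue $\zeta_0$. So $R(\zeta_0,f)=0$.

The polynomial $R(\xi,0)$ is monic, so $|R(e^{is},0)|\ge1$ for some real $s$.
Consider a state with $\theta_0=s$, with forces $f$, and with
$\max_j|f_j|=\lambda K$. Then $\lambda>0$, and we may assume that $\lambda<1$.
The polynomial $\tau\mapsto R(e^{is},\tau f/\lambda)$ is bounded by $(1+r)^\nu$
on the unit disc and vanishes at $\tau=\lambda$. The Schwarz lemma gives
$1\le|R(e^{is},0)|\le\lambda(1+r)^\nu$, which is (\ref{eta}).
\end{proof}

\subsection{Phase widths}\label{s26}

Let a spin chain with forces (\ref{force}) and an ordered chain both depend on
a parameter $t$ in a closed interval. Suppose that the bounds on $k$, $B$ and
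$K$ are uniform in $t$, and that the following conditions hold uniformly in
$t$.
\begin{enumerate}
\item[(H1)] For windings in a bounded range, $\beta$ is Lipschitz in $t$.
\item[(H2)] There is $\mu>0$ such that, for large $N$, every minimiser with
$E(M,N)\le N\min\beta+\mu$ is an equilibrium of the spin chain and has the same
energy in both chains.
\item[(H3)] For every configuration of the open spin chain there is an integer
$M$ with ${\cal H}_N\ge E(M,N)+c\,|\Theta_N-Ma|-C$.
\end{enumerate}

\begin{proposition}
Let $p\ge3$ and $D>0$. Suppose that $\varepsilon^-<0$ at one end of the
parameter interval and $\varepsilon^+<0$ at the other. Then $\rho=m/q$ is
stable, with $\varepsilon^\pm>0$, on an open subinterval of length at least
\begin{equation}\label{width}
c\,q^{-1}\Lambda^{-4q}(2+4pK/D)^{-4(2p+1)^q}.
\end{equation}
\end{proposition}

\begin{proof}
By (H1) and Lemma \ref{l2}, for every $n\ge1$,
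\[
|\varepsilon^\pm(t)-\varepsilon^\pm(t')|\le C(1/n+nq|t-t'|).
\]
Optimising over $n$ gives
\begin{equation}\label{hold}
|\varepsilon^\pm(t)-\varepsilon^\pm(t')|\le C(q|t-t'|)^{1/2}
\qquad\mbox{if }q|t-t'|\le1 .
\end{equation}
Since $\kappa\ge0$, the continuous function $\varepsilon^+-\varepsilon^-$ has
opposite signs at the two ends. So there is a point $t_*$ at which
$\varepsilon^+=\varepsilon^-=\kappa/2$. At this point $\rho$ minimises $\beta$.

We claim that, at $t_*$,
\begin{equation}\label{kap}
\kappa\ge c\,\Lambda^{-2q}\eta^2 .
\end{equation}
This is clear if $\kappa\ge\mu/3$. Otherwise $G_n^+<\mu$ for large $n$, and by
(H2) the minimiser $x$ of \ref{s23} is an equilibrium of the spin chain. The
sequence $x_{lq}-lma$ increases from $-\infty$ to $+\infty$ in steps of at most
$d$. After a translation we may therefore assume that $|x_0-s|\le d$, where $s$
is the angle of Lemma \ref{l4}.

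Put $\theta_j=x_j+s-x_0$ for $0\le j<q$, and continue this to a state of type
$(m,q)$. Then $|\theta_j-x_j|\le2d$ for $-2\le j\le q+1$. Since the forces
vanish at $x$, Lemma \ref{l4} gives
\begin{equation}\label{dlow}
\eta\le\max_j|{\cal F}_j(\theta)|\le2d\,(D+2K).
\end{equation}
Combining this with Lemma \ref{l3} and letting $n\to\infty$ proves (\ref{kap}).

By (\ref{hold}), both $\varepsilon^\pm$ are positive within a distance
$c\kappa^2/q$ of $t_*$. This neighbourhood cannot contain either end of the
parameter interval, and its length is at least (\ref{width}).

For $t$ in this neighbourhood, apply (H2) to a minimiser of type $(m,q)$,
regarded as one of type $(nm,nq)$. It has energy $e_0=\beta(\rho)$ per spin in
the spin chain. Finally (H3) and (\ref{corner}) give (\ref{stable}).
\end{proof}

We now check the hypotheses for the chiral model, with $t=\Delta\in[0,a]$ and
$p\ge3$. Condition (H1) holds because minimisers have bounded bonds. For the
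other two, write $\phi_i=u_i-\Delta$. Rotating all the spins from site $i$
onwards by a multiple of $a$ changes $\phi_i$ and no other term of the energy.

Suppose that a periodic state has $|\phi_i|>\phi_1$. Shifting $\phi_i$ by $a$
towards zero lowers $\tH$ by at least $W(\phi_1)-W(\phi_1-a)$. This is positive
because $\phi_1>a/2$, and we take $\mu$ to be half of it. No state of period
$N$ has energy below $N\min\beta$. So the minimisers in (H2) have all
$|\phi_i|\le\phi_1$, where the two chains agree.

In the open spin chain, reduce each $\phi_i$ with $|\phi_i|>\phi_1$ modulo $a$
into $[-a/2,a/2]$. Each reduction lowers the energy by at least
$J(\cos\frac\pi3-\cos\phi_1)$ and changes $\Theta_N$ by less than $2\pi$.
Afterwards ${\cal H}_N=\tH_N$. The chain can then be closed, at a bounded cost,
to a state of type $(M,N)$ with $Ma$ within $a$ of its total turn. This proves
(H3).

At $\Delta=0$ we have $\beta(0)=-J$, whereas Jensen's inequality gives
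$\beta(\rho)\ge W(a\rho)>-J$ for $\rho>0$. So $\varepsilon^-<0$ there. In the
same way $\varepsilon^+<0$ at $\Delta=a$ for $\rho<1$. The Proposition
therefore applies to every $\rho$ in $(0,1)$. It also applies between the
points $t_*$ of two fractions already treated. Following the branching
construction, we can thus place each new interval between those of its two
parents.

For $D>2J$ we can do without Lemma \ref{l4}. The second derivative of $\tH$
with respect to one spin is non-negative at the minimiser $x$, and $W''\le J$.
Hence $\cos px_i\ge-2J/D$ for all $i$. The sequence $x_{lq}-lma$ must jump over
the excluded arcs, so (\ref{dlow}) can be replaced by
\[
d\ge(2/p)\arccos(2J/D).
\]
The width is then at least $cq^{-1}\Lambda^{-4q}$. This argument also works for
$p=2$, for which (H2) and (H3) are verified in Appendix A. We have proved the
following result.

\begin{theorem}\label{t1}
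Let $p\ge3$ and $D>0$. There is a constant $C$, depending only on $p$ and
$D/J$, such that every phase $m/q$ with $0<m/q<1$ is stable for (\ref{H1}) on
an open interval of $\Delta$ of length at least $\exp(-C^q)$. These intervals
can be chosen in $(0,2\pi/p)$ in order of increasing $m/q$. If $D>2J$, the same
holds for all $p\ge2$ with the lower bound $C^{-q}$.
\end{theorem}

\section{The XY model with competing interactions}\label{s3}

\subsection{Definitions and notation}

The second model of Ref.~\cite{SY} is
\begin{equation}\label{H2}
{\cal H}=\sum_i\{-J_1\cos u_i+J_2\cos(u_i+u_{i+1})+V(\theta_i)\}.
\end{equation}
At $D=0$ its ground state is a helix when $J_2/J_1>1/4$. We set $J_2=1$ and
$J_1=4\cos\chi$, and use the turn angle $\chi\in(0,\pi/2)$ of this helix as the
parameter $t$. Apart from a constant per spin, which we drop, and bounded end
terms,
\begin{equation}
{\cal H}=\sum_i\{g(u_i,u_{i+1})+V(\theta_i)\},\qquad
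g(u,v)=\tfrac12\,|e^{-iu}+e^{iv}-2\cos\chi|^2 .
\end{equation}
The function $g$ vanishes only at $u=v=\pm\chi$ modulo $2\pi$. The two senses
of rotation are equivalent. In the definition (\ref{stable}) we therefore now
take $\Theta_N=\sum|u_i|$, with $u_i\in(-\pi,\pi]$.

By compactness it is enough to work near one angle $\chi_*$. For a small $b>0$,
depending only on $\chi_*$, we consider
\[
|a\rho-\chi_*|\le b,\qquad|\chi-\chi_*|\le2b,\qquad
I=[\chi_*-3b,\chi_*+3b]\subset(0,\pi/2).
\]

\subsection{The convex chain}\label{s32}

Let $\psi$ be a smooth function which is the identity on $I$, stays within $4b$
of $\chi_*$, and is constant far away on either side. Define $W_1$ and $W_2$ by
\[
W_1''(u)=4\cos\chi\cos\psi(u),\qquad W_2''(w)=-\cos2\psi(w/2),
\]
together with $W_1(u)=-4\cos\chi\cos u$ on $I$ and $W_2(w)=\cos w$ on $2I$.
Then $W_1''=A+O(b)$ and $W_2''=A'+O(b)$ everywhere, where
\begin{equation}\label{AA}
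A=4\cos^2\chi_*>0,\qquad A'=-\cos2\chi_*,\qquad A+4A'=4\sin^2\chi_*>0 .
\end{equation}
Put
\[
\tilde g(u,v)=\tfrac12\{W_1(u)+W_1(v)\}+W_2(u+v)+1+2\cos^2\chi .
\]
This equals $g$ on $I\times I$. Its Hessian has eigenvalues $A/2+O(b)$ and
$(A+4A')/2+O(b)$. For small $b$ it is therefore uniformly convex, with minimum
value zero at $(\chi,\chi)$. The \emph{convex chain} is obtained by replacing
$g$ with $\tilde g$.

If $\chi_*>\pi/4$ and $b$ is small, then $W_2''>0$. The convex chain is then an
ordered chain for every $D$.

If $\chi_*\le\pi/4$, the function $W_2$ is not convex and (\ref{sub}) is not
available. We show in Appendix B, however, that if $b$ and $D$ are small enough
there is an ordered chain with the same periodic equilibria and the same
energies on them. It therefore has the same minimisers and the same $E(M,N)$.
The smallness required depends only on $\chi_*$.

In both cases (H1) follows, as before, from the boundedness of the bonds.

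\subsection{Confining the bonds}

It remains to show that states of low energy keep their bonds in $I$ or in
$-I$. The relevant small parameter is
\[
\delta=\min(D,1)/p^2 .
\]

\begin{lemma}\label{l5}
There is $\delta_0>0$, depending only on $\chi_*$ and $b$, such that (H2) and
(H3) hold if $\delta\le\delta_0$. Moreover, every $\rho'$ which minimises
$\beta$ then satisfies $|a\rho'-\chi|<b$.
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $p$ or $D$. We treat the spin
chain and the convex chain together, and write $g_i$ for $g(u_i,u_{i+1})$ or
$\tilde g(u_i,u_{i+1})$.

Call site $i$ \emph{bad} unless $u_i$ and $u_{i+1}$ both lie in $I$ or, in the
spin chain, both lie in $-I$. There is $\mu>0$ such that $g_i\ge4\mu$ at every
bad site. Call site $i$ \emph{quiet} if $g_i\le\gamma$. Its two bonds are then
within $\omega(\gamma)$ of $\chi$ or, in the spin chain, both within
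$\omega(\gamma)$ of $-\chi$. Here $\omega(\gamma)\to0$ as $\gamma\to0$.

Given a bad site $i$, let $i_-\le i-L$ and $i_+\ge i+L$ be the nearest quiet
sites, and put $\ell=i_+-i_-$. The energy of the segment between them is at
least $4\mu+\gamma\max(\ell-2L,0)$. We rebuild this segment in three steps.
\begin{enumerate}
\item If necessary, apply $\theta\to-\theta$ to the sites $j\le i_-$, and
separately to the sites $j\ge i_+$, so that the two bonds just outside the
segment are near $+\chi$.
\item Interpolate linearly from $\theta_{i_-}$, with a slope within $a/\ell$ of
$\chi$, so as to reach $\theta_{i_+}$ modulo $a$. Rotate the sites $j\ge i_+$
by the corresponding multiple of $a$.
\item If $D>1$, round the interpolated spins to the nearest multiples of $a$.
\end{enumerate}
The energy outside the segment is unchanged. Both $g$ and $\tilde g$ are at
most $C\{(u-\chi)^2+(v-\chi)^2\}$. If $D\le1$, each new spin has $V\le2\delta$.
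If $D>1$, each has $V=0$, and the new bonds are within $2a=4\pi\sqrt\delta$ of
$\chi$. In either case the new energy of the segment is at most
\[
C_1\{\omega(\gamma)^2+1/L+\ell\delta\}.
\]
Choose $L$ and $\gamma$ so that $C_1\{\omega(\gamma)^2+1/L\}\le\mu$. Then
choose $\delta_0$ so that $C_1\delta_0\le\min(\gamma/2,\mu/2L)$. The move
lowers the energy by at least
\begin{equation}\label{gain}
2\mu+\tfrac12\gamma\max(\ell-2L,0)\ \ge\ c\,\ell .
\end{equation}
It changes $\Theta_N$ by at most $\pi\ell$.

Consider an open spin chain. We may assume that $N\ge L$, since shorter chains
are covered by the constant in (H3). If $i_-$ or $i_+$ does not exist, use the
end of the chain in its place; (\ref{gain}) still holds. Repeat the move while
a bad site remains. The process stops because the energy is bounded below, and
the energy gained is at least $c/\pi$ times the change in $\Theta_N$. At the
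end all bonds lie in $I$, possibly after a reflection. Closing the chain as in
\ref{s26} gives (H3).

For the convex chain, steps 2 and 3 with $\ell\to\infty$ show that
$\min\beta\le C_1\delta\le\gamma/2$. A periodic state with energy at most
$N\min\beta+\mu$ therefore has at most $N/2+\mu/\gamma$ sites per period which
are not quiet. If $N$ is large and there is a bad site, the sites $i_\pm$ exist
and $\ell<N$. Making the move in every period would give an energy below
$N\min\beta$, which is impossible. So all bonds lie in $I$, and (H2) follows.

Finally, Jensen's inequality gives
$\beta(\rho')\ge\tilde g(a\rho',a\rho')\ge c(a\rho'-\chi)^2$. Since
$\min\beta\le C_1\delta$, the last claim holds after reducing $\delta_0$.
\end{proof}

\subsection{The sequence of phases}

At $\chi=\chi_*-2b$, Lemma \ref{l5} places every minimum of $\beta$ strictly
below $\rho$, so $\varepsilon^-<0$. At $\chi=\chi_*+2b$ we similarly have
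$\varepsilon^+<0$. The forces of (\ref{H2}) have the form (\ref{force}), with
$2\le K\le10$. The Proposition therefore applies whenever $p\ge3$,
$\delta\le\delta_0$ and one of the two cases of \ref{s32} holds.

The condition on $\delta$ is met for all $p$ if $D$ is small, and for all $D$
if $p$ is large. Covering a closed range of turn angles by finitely many
intervals $|a\rho-\chi_*|\le b$, and restoring $J_2$, we obtain the following
result.

\begin{theorem}\label{t2}
Let $\Omega$ be a closed subinterval of $(0,\pi/2)$. There are $D_0>0$ and
$p_0\ge3$, depending only on $\Omega$, with the following property. Suppose
that either
\begin{enumerate}
\item[(a)] $p\ge3$ and $0<D<D_0J_2$, or
\item[(b)] $\Omega\subset(\pi/4,\pi/2)$, $p\ge p_0$ and $D>0$ is arbitrary.
\end{enumerate}
Then, at fixed $J_2$ and $D$, every phase $m/q$ whose turn angle $2\pi m/pq$
lies in $\Omega$ is stable for (\ref{H2}) on an open interval of $J_1$ of
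length at least $J_2\exp(-C^q)$. The constant $C$ depends only on $\Omega$, $p$
and $D/J_2$.
\end{theorem}

\section{Discussion}\label{s4}

For the chiral chain with $p\ge3$, the conclusion drawn in Ref.~\cite{SY} from
the $1/D$ expansion holds on the whole half-line $D>0$. No commensurate phase
shrinks to a point at any anisotropy. For $D>2J$ and $p\ge3$ the absence of
sliding already follows from the classical second-derivative test. The main new
content of Theorem \ref{t1} is the remaining range, down to arbitrarily small
$D$, together with the lower bounds on the widths.

For competing interactions, Seno and Yeomans found that many phases are skipped
at large $D$, in a way which depends on $p$. Theorem \ref{t2}(a) shows that in
any closed range of turn angles inside $(0,\pi/2)$ none is skipped at weak
anisotropy, for any $p\ge3$. The threshold does not depend on the period, so
the sequence has no cutoff there. Theorem \ref{t2}(b) is consistent with their
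first-order boundary for $p\ge11$. That boundary joins the turn angles $2\pi/p$
and $3\pi/p$, which lie below $\pi/4$ when $p$ is large.

Some restriction on $p$ is necessary in Lemma \ref{l4}. For $p=1$ and
$\Delta=\pi$, a state of period three has energy
$\frac12J|{\bf S}|^2-DS_x$ per period, up to a constant, where ${\bf S}$ is the
sum of the three spins. It is an equilibrium whenever ${\bf S}=(D/J,0)$, and
for $D<J$ this allows every value of $\theta_0$.

Several questions remain open. The borderline case $p=2$ with $D\le2J$ is not
covered. The bound $\exp(-C^q)$ is probably far from optimal, because $\nu$
counts complex solutions which have little to do with the ground state. We have
not shown that the set of parameters at which a given phase is stable is a
single interval, and we have not determined when the staircase is complete.

\section*{Appendix A: twofold anisotropy}

We verify (H2) and (H3) for (\ref{H1}) with $p=2$, so that $a=\pi$. Take
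\[
\phi_1=\pi/2-\sigma,\qquad\sigma=J/\{16(D+2J)\}.
\]
Let $U$ denote either $W$ or $-J\cos$. Consider a bond with $\phi>\phi_1$; the
case $\phi<-\phi_1$ is symmetric. In the spin chain we have $\phi\le\pi$.
Rotating the spins to the right of the bond replaces $\phi$ by $\phi-\pi$.

If $\phi\ge2\pi/3$, this lowers the energy by more than $J/2$.

If $\phi_1<\phi<2\pi/3$, it raises the energy by at most $4J\sigma$. It also
changes the force on the spin at the right-hand end of the bond by
$U'(\phi)+U'(\pi-\phi)\ge\sqrt3J$. So in either the original or the rotated
state this force has modulus at least $\sqrt3J/2$. The second derivative of the
energy with respect to one spin is at most $D+2J$. Relaxing that spin therefore
gains at least $3J^2/\{8(D+2J)\}$, and the net gain is at least
$J^2/\{8(D+2J)\}$.

Thus any bond with $|\phi|>\phi_1$ allows a move which lowers the energy by a
fixed amount and alters at most two bonds. This gives (H2) as in \ref{s26}. On
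the open spin chain we repeat the move until no such bond remains, and then
close the chain. This gives (H3).

\section*{Appendix B: reduction to an ordered chain}

Consider the energy $\sum_i\Gamma_i$, where
\[
\Gamma_i=W_1(u_i)+W_2(\theta_{i+1}-\theta_{i-1})+V(\theta_i)+{\rm const}.
\]
Suppose that (\ref{AA}) holds and that $|W_1''-A|$, $|W_2''-A'|$ and $|V''|$
are at most $\epsilon_0$. The higher derivatives are bounded, uniformly in
$\chi$. We show that, if $\epsilon_0$ is small in terms of $A$ and $A'$, there
is an ordered chain $\sum h(\theta_{i-1},\theta_i)$ with the same periodic
equilibria and the same energies on them. The first part of the argument is the
usual construction of a centre manifold \cite{VvG}.

Put $(\nabla^2\theta)_i=\theta_{i+1}-2\theta_i+\theta_{i-1}$. The equilibrium
equations can be written as
\[
{\cal L}\nabla^2\theta={\cal N}(\theta),\qquad
({\cal L}v)_i=(A+2A')v_i+A'(v_{i-1}+v_{i+1}).
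\]
Here ${\cal N}_i$ depends on $\theta_{i-2},\dots,\theta_{i+2}$. Its first
derivatives are $O(\epsilon_0)$ and its higher derivatives are bounded.

By (\ref{AA}) we can choose $\lambda>1$ with $A+2A'>2|A'|\lambda^3$. A Neumann
series then inverts ${\cal L}$ in each of the norms
\[
\|\theta\|_j=\sup_i\lambda^{-j|i|}|\theta_i|,\qquad j=1,2,3 .
\]
The operator ${\cal S}$ which solves $\nabla^2\theta=v$ with
$\theta_0=\theta_1=0$ is also bounded in these norms. For small $\epsilon_0$
the equation
\begin{equation}\label{fix}
\theta_i=\theta_0+i(\theta_1-\theta_0)
+({\cal S}{\cal L}^{-1}{\cal N}(\theta))_i
\end{equation}
is therefore a contraction in all three norms. So through each pair
$(\theta_0,\theta_1)$ there passes exactly one equilibrium of finite norm. By
uniqueness, this family is invariant under shifts of the index and under
$\theta\to\theta+a$. It contains all periodic equilibria.

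Differentiating (\ref{fix}) formally with respect to $(\theta_0,\theta_1)$
gives linear equations for the first and second derivatives. They have unique,
uniformly bounded solutions in the norms $j=1$ and $j=2$ respectively. The
resulting Taylor polynomial satisfies (\ref{fix}) up to a uniformly cubic error
in the norm $j=3$. Hence each $\theta_i$ is a $C^2$ function of
$(\theta_0,\theta_1)$ with bounded first and second derivatives. The first
derivatives of $\theta_2$ and $\theta_{-1}$ are within $O(\epsilon_0)$ of those
of $2\theta_1-\theta_0$ and $2\theta_0-\theta_1$.

Define the following functions of $(\theta_0,\theta_1)$:
\begin{gather*}
P=W_1'(\theta_1-\theta_0)+W_2'(\theta_2-\theta_0),\qquad
Q=W_2'(\theta_1-\theta_{-1}),\\
S=\int_{\theta_0}^{\theta_1}Q(\theta_0,s)\,ds,\qquad
Y=P-\partial S/\partial\theta_0 .
\end{gather*}
The function $Y$ is $C^1$, and
\begin{equation}\label{twist}
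\frac{\partial Y}{\partial\theta_1}
=\frac{\partial P}{\partial\theta_1}-\frac{\partial Q}{\partial\theta_0}
=A+4A'+O(\epsilon_0)\ \ge\ k:=\tfrac12(A+4A').
\end{equation}
Consider the one-form
\[
\alpha_0=P\,d\theta_0+Q\,d\theta_1=dS+Y\,d\theta_0 ,
\]
and let $\alpha_1$ be the same form with all indices raised by one. The
equilibrium equation at site $1$ gives $\alpha_1-\alpha_0=d\Gamma_1$. Therefore
\[
h(\theta_0,\theta_1)=\Gamma_1+S(\theta_0,\theta_1)-S(\theta_1,\theta_2)
\]
satisfies
\[
dh=Y(\theta_1,\theta_2)\,d\theta_1-Y(\theta_0,\theta_1)\,d\theta_0 .
\]
It follows that $h$ is $C^2$, with mixed derivative at most $-k$. It is
invariant under a common shift by $a$. Its derivatives are bounded for bounded
$\theta_1-\theta_0$, uniformly in $\chi$. So it defines an ordered chain.

Three consecutive spins $\theta_0,\theta_1,\theta_2'$ satisfy the equilibrium
equation of this chain exactly when
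$Y(\theta_1,\theta_2')=Y(\theta_1,\theta_2)$. By (\ref{twist}) this means that
$\theta_2'=\theta_2$. The two chains therefore have the same periodic
equilibria. Their energies agree on these states, because the terms in $S$
cancel over a period.

\end{document}
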